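\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Col}{\textsc{Col}}
\newcommand{\Tab}{\mathrm{Tab}}

\begin{document}

\title{Finding Generalized Colorings of $P_t$-Free Graphs:\\ A Dichotomy for Sparse Color Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For graph classes $\C_1,\ldots,\C_k$ with $k\ge2$, a \emph{$(\C_1,\ldots,\C_k)$-coloring} of a graph is a partition of its vertices into $k$ sets such that the $i$-th set induces a member of $\C_i$. Proper, defective and clustered colorings and partitions into forests are all of this form. On general graphs, Farrugia proved that the existence problem is NP-hard for all nontrivial additive hereditary classes, apart from ordinary $2$-coloring.

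We classify the problem on graphs with no induced $t$-vertex path $P_t$, for all additive hereditary classes that exclude some complete bipartite subgraph. Let $\rho$ be $k$ plus the number of classes $\C_i$ that allow an edge. If $\rho\ge4$, the problem is NP-complete already for $P_{10}$-free graphs. If $\rho\le3$, it is solvable in polynomial time for $P_t$-free graphs for every $t$, with the single possible exception of ordinary $3$-coloring, which is known to be solvable in quasi-polynomial time.
\end{abstract}

\section{Introduction}

A class of graphs is \emph{hereditary} if it is closed under induced subgraphs, and \emph{additive} if it is closed under disjoint unions. All our classes contain the one-vertex graph, and $\Oh$ denotes the class of edgeless graphs. For classes $\C_1,\ldots,\C_k$ with $k\ge2$, a \emph{$(\C_1,\ldots,\C_k)$-coloring} of a graph $G=(V,E)$ is a partition of $V$ into possibly empty sets $V_1,\ldots,V_k$ with $G[V_i]\in\C_i$ for all $i$. The problem $\Col(\C_1,\ldots,\C_k)$ asks whether a given graph has such a coloring.

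If all classes are $\Oh$, this is $k$-\textsc{Coloring}. Forests give \emph{vertex arboricity}, graphs of bounded degree give \emph{defective coloring}, graphs with components of bounded size give \emph{clustered coloring}, and disjoint unions of cliques give \emph{subcoloring}.

Farrugia \cite{Far} proved that $\Col(\C_1,\C_2)$ is NP-hard for any two additive hereditary classes other than the class of all graphs, unless both are $\Oh$. Feghali, Abu-Khzam and M\"uller \cite{FAM} asked for complexity dichotomies for this problem on special classes of input graphs. We consider \emph{$P_t$-free} graphs, that is, graphs with no induced path on $t$ vertices.

For these graphs, proper colorings are well studied. The problem $4$-\textsc{Coloring} is polynomial for $t\le6$ \cite{CSZ} and NP-complete for $t\ge7$ \cite{Hua}. The problem $3$-\textsc{Coloring} is polynomial for $t\le7$ \cite{BCMSSZ} and quasi-polynomial for every $t$ \cite{PPR}. Other cases have been studied one at a time. For example, a partition into an independent set and a forest can be found in polynomial time for $t\le5$ \cite{BDFJP}. A \emph{dominating induced matching} corresponds to a partition into an independent set and a $1$-regular graph, and Brandst\"adt and Mosca \cite{BM} gave a polynomial algorithm for finding one when $t=8$.

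There are also general algorithms for finding one largest sparse induced subgraph with a prescribed property. They take quasi-polynomial time for every $t$ \cite{GLPPR}, and polynomial time for $t=6$ \cite{CMPPR} and for $t=7$ with bounded clique number \cite{CCKPR}. These results put no condition on the remaining vertices.

\medskip

Call a class \emph{sparse} if, for some $s$, none of its members contains $K_{s,s}$ as a subgraph. Every class of bounded degree or bounded degeneracy is sparse, and so is every proper minor-closed class. Put
\[
\rho:=k+|\{i:\C_i\ne\Oh\}|.
\]
We prove the following for all sparse additive hereditary classes (Theorem~\ref{thm:main}).
\begin{itemize}
\item If $\rho\ge4$, then $\Col(\C_1,\ldots,\C_k)$ is NP-complete for $P_{10}$-free graphs.
\item If $\rho\le3$ and $k=2$, then it is solvable in polynomial time for $P_t$-free graphs, for every $t$.
\end{itemize}
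The only other case is $3$-\textsc{Coloring}. Hence, unless all of NP has quasi-polynomial algorithms, for every $t\ge10$ the problem is NP-complete on $P_t$-free graphs if and only if $\rho\ge4$. We do not decide whether $3$-\textsc{Coloring} is polynomial for all $t$.

For instance, it is NP-complete to partition a $P_{10}$-free graph into two forests, or into two independent sets and a graph of maximum degree at most one. In contrast, for every $t$ one can decide in polynomial time whether a $P_t$-free graph splits into an independent set and a planar graph, or an independent set and a graph of maximum degree at most $d$. The hardness proof only needs that each class misses some complete bipartite graph, so it also covers subcoloring and partitions into chordal graphs.

The algorithm develops the idea of \cite{BM}. There, one edge of the solution is fixed, its neighbors are forced into the independent part, and their further neighbors are forced into the other part. We fix a bounded set of vertices instead, and consider the vertices with many neighbors among those fixed in the sparse part. All but boundedly many of them are forced into the independent part. We show that these sets are enough to decompose the graph.

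To show this we use linear programming duality and random paths, as Chudnovsky, E~S and Lokshtanov \cite{CEL} did for tree-independence number. We round with $\varepsilon$-nets, as in \cite{BLT}, and keep boundaries small by the method used for hypertree width in \cite{AGG}. Hajebi and Spirkl \cite{HS} decompose $P_t$-free graphs that have no large induced biclique; our input graphs may have such bicliques. In the hardness proof, long induced paths are destroyed by one complete join, a device known from \cite{Hua,OR}.

\section{Definitions and Basic Properties}

\subsection{Basic notions}

Graphs are finite and simple, and $n=|V|$. For $C\subseteq V$, let $N(C)$ be the set of vertices outside $C$ with a neighbor in $C$. Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present. A set $X\subseteq V$ is a \emph{vertex cover} if $V\setminus X$ is independent. Paths need not be induced unless we say so.

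A family $\mathcal F$ of sets \emph{shatters} a set $U$ if every subset of $U$ is a \emph{trace} $F\cap U$ with $F\in\mathcal F$. The \emph{VC-dimension} of $\mathcal F$ is the largest size of a shattered set. We use two standard facts about families of VC-dimension at most $d$ on a finite ground set (see \cite[Chapter~10]{Mat}).
\begin{itemize}
\item (Sauer--Shelah lemma) There are at most $(m+1)^d$ traces on any set of $m$ elements.
\item ($\varepsilon$-net theorem) For every probability distribution on the ground set and every $\varepsilon>0$, some set whose size is bounded in terms of $d$ and $\varepsilon$ meets all members of probability at least $\varepsilon$.
\end{itemize}

By MSO we mean monadic second-order logic with quantifiers over vertices, edges and sets of these. An MSO sentence is \emph{sparse} if the class of graphs satisfying it is sparse.

A \emph{$b$-sourced graph} is a graph in which some vertices, the \emph{sources}, have distinct labels from $\{1,\ldots,b\}$. There are three operations on such graphs: renaming the labels injectively, removing a label, and \emph{gluing} two graphs by taking their disjoint union and identifying sources with equal labels. Our uses of gluing never create parallel edges.

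\begin{lemma}[Courcelle \cite{Cou}]\label{lem:types}
For every MSO sentence $\varphi$ and every $b$, the $b$-sourced graphs can be divided into finitely many \emph{types} with the following properties. The type of the result of each operation is determined by the types of its arguments. The type of a graph without sources determines whether it satisfies $\varphi$.
\end{lemma}

\subsection{Forbidden subgraphs and forced vertices}

\begin{lemma}[Galvin, Rival and Sands \cite{GRS}]\label{lem:GRS}
For all $t$ and $r$ there is an integer $p(t,r)\ge2$ such that every $P_t$-free graph with a path on $p(t,r)$ vertices contains $K_{r,r}$ as a subgraph.
\end{lemma}

Because of the next lemma, our classes need not be assumed definable or even decidable.

\begin{lemma}\label{lem:finite}
For every sparse hereditary class $\C$ and every $t$ there is a sparse first-order sentence $\varphi$ such that a $P_t$-free graph belongs to $\C$ if and only if it satisfies $\varphi$.
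\end{lemma}

\noindent{\bf Proof.}
Choose $s$ such that no member of $\C$ has a $K_{s,s}$ subgraph. Consider the $P_t$-free graphs outside $\C$ that have no $K_{s,s}$ subgraph, and let $\mathcal F$ consist of those that are minimal under induced subgraphs. By Lemma~\ref{lem:GRS}, no member of $\mathcal F$ has a path on $p(t,s)$ vertices. Ding \cite{Din} proved that the graphs with no path on a given number of vertices are well-quasi-ordered by the induced subgraph relation. Hence $\mathcal F$ is finite. Let $\varphi$ say that there is no $K_{s,s}$ subgraph and no induced subgraph from $\mathcal F$.
\qed

\medskip

Fix $s\ge3$. An \emph{$s$-sparse cover} of $G$ is a vertex cover $X$ such that $G[X]$ has no $K_{s,s}$ subgraph. For $R\subseteq V$, let $N^s(R)$ be the set of vertices with at least $s$ neighbors in $R$. The \emph{zone} of $R$ with respect to $X$ is
\[
Z(R):=R\cup N^s(R\cap X).
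\]
Note that $R\subseteq R'$ implies $Z(R)\subseteq Z(R')$. Any $s$ vertices of $X$ have at most $s-1$ common neighbors in $X$. So almost all of a zone is forced into the independent set $V\setminus X$:

\begin{observation}\label{obs:zone}
If $X$ is an $s$-sparse cover, then $|Z(R)\cap X|\le f(|R|)$, where $f(m):=m+(s-1)\binom ms$.
\end{observation}

\section{The Structure of $P_t$-Free Graphs With a Sparse Vertex Cover}\label{sec:structure}

In this section $G=(V,E)$ is $P_t$-free, $X$ is an $s$-sparse cover of $G$ with $s\ge3$, and $I:=V\setminus X$. A \emph{constant} depends only on $t$ and $s$.

We associate a \emph{block} $\{v\}$ with each vertex $v\in V$, and a block $N^s(Q)$ with each $s$-element set $Q\subseteq X$. Blocks associated with different objects are regarded as different. The zone $Z(R)$ is a union of at most $|R|+|R|^s$ blocks.

\subsection{Covering vertices by one zone}

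\begin{lemma}\label{lem:VC}
The family $\{N(v)\cap X:v\in V\}$ has VC-dimension less than $2p$, where $p=p(t,s)$.
\end{lemma}

\noindent{\bf Proof.}
Suppose that $U\subseteq X$ is shattered and has $m=2p$ elements. For each pair $e\subseteq U$ choose a vertex $v_e$ with $N(v_e)\cap U=e$. These vertices are distinct, so at least $\binom m2-m$ of them lie outside $U$. At least half of those lie in the same one of the sets $X$ and $I$. The corresponding pairs form a graph on $U$ with at least $m(m-3)/4>m(p-2)/2$ edges. By the Erd\H{o}s--Gallai theorem \cite{EG}, this graph has a path on $p$ vertices.

Subdividing each edge $e$ of this path by $v_e$ gives a path in $G$. Let $H$ be the subgraph induced by its vertices. If the $v_e$ lie in $X$, then $H$ is a subgraph of $G[X]$. If they lie in $I$, then they have degree $2$ in $H$, and all other vertices of $H$ lie in $X$. In both cases $H$ has no $K_{s,s}$ subgraph, contrary to Lemma~\ref{lem:GRS}.
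\qed

\begin{lemma}\label{lem:net}
For every $\delta>0$ there is a number $c$, depending only on $t,s,\delta$, with the following property. For every probability distribution on the blocks there is a set $R$ with $|R|\le c$ such that $Z(R)$ contains every vertex that lies in a random block with probability at least $\delta$.
\end{lemma}

\noindent{\bf Proof.}
For $v\in V$, let $\mathcal Q_v$ be the set of blocks $N^s(Q)$ with $Q\subseteq N(v)$. Suppose that the family $\{\mathcal Q_v:v\in V\}$ shatters the blocks of $Q_1,\ldots,Q_m$. Then the sets $N(v)$ have at least $2^m$ traces on $Q_1\cup\dots\cup Q_m$. Lemma~\ref{lem:VC} and the Sauer--Shelah lemma give $2^m\le(sm+1)^{2p}$. So the VC-dimension of this family is bounded by a constant.

By the $\varepsilon$-net theorem, a bounded number of blocks $N^s(Q)$ meet every $\mathcal Q_v$ of probability at least $\delta/2$. Let $R$ be the union of these sets $Q$, together with the at most $2/\delta$ vertices $v$ whose own block $\{v\}$ has probability at least $\delta/2$.

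If $v$ lies in a random block with probability at least $\delta$, then its own block or the set $\mathcal Q_v$ has probability at least $\delta/2$. In the first case $v\in R$, and in the second case $v\in N^s(R\cap X)$.
\qed

\subsection{Zones as separators}

Let $W$ be a nonempty set of vertices in one component of $G$. A \emph{routing} of $W$ assigns an induced $u$--$v$ path to each ordered pair $(u,v)\in W\times W$. Each such path has fewer than $t$ vertices, and it has one vertex if $u=v$.

\begin{lemma}\label{lem:routing}
There is a constant $\varepsilon\in(0,1)$ with the following property. Choose a routing of $W$ from an arbitrary probability distribution, and independently choose $(u,v)\in W\times W$ uniformly. Then some block meets the resulting $u$--$v$ path with probability at least $\varepsilon$.
\end{lemma}

\noindent{\bf Proof.}
Put $r:=s+3t$, $m:=p(t,r)+2$ and $\varepsilon:=1/\bigl(m(mt+(mt)^s)\bigr)$. Suppose that every block meets the random path with probability less than $\varepsilon$.

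Choose uniform vertices $u_0,\ldots,u_m\in W$ and $m$ random routings, all independently. For $1\le i\le m$, let $L_i$ be the $u_{i-1}$--$u_i$ path of the $i$-th routing, and let
\[
U_i:=\bigcup_{j:\,|j-i|\ge2}V(L_j).
\]
The path $L_i$ has the distribution in the statement and is independent of $U_i$. Since $Z(U_i)$ is a union of at most $mt+(mt)^s$ blocks, $L_i$ meets $Z(U_i)$ with probability less than $1/m$. We can therefore fix an outcome in which
\begin{equation}\label{eq:avoid}
V(L_i)\cap Z(U_i)=\emptyset\quad\text{for all }i.
\end{equation}
Let $H$ be the subgraph induced by the vertices of all the $L_i$.

By (\ref{eq:avoid}), a vertex of $L_i$ has fewer than $s$ neighbors in $U_i\cap X$. It has fewer than $3t$ neighbors in $L_{i-1}$, $L_i$ and $L_{i+1}$ together. Thus every vertex of $H$ has fewer than $r$ neighbors in $X\cap V(H)$. As $I$ is independent, any $K_{r,r}$ subgraph has one side inside $X$. Hence $H$ has no $K_{r,r}$ subgraph.

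By (\ref{eq:avoid}) again, $L_i$ and $L_j$ are disjoint when $|i-j|\ge2$. Take a $u_0$--$u_m$ path that uses only edges of the $L_i$, and give each of its edges an index $i$ such that the edge lies in $L_i$. The first index is at most $2$, the last is at least $m-1$, and consecutive indices differ by at most $1$. So this path has at least $m-2=p(t,r)$ edges, contrary to Lemma~\ref{lem:GRS}.
\qed

\begin{lemma}\label{lem:separator}
There are constants $c$ and $\gamma>0$ such that for every $W\subseteq V$ there is a set $R$ with $|R|\le c$ for which every component of $G-Z(R)$ contains at most $(1-\gamma)|W|$ vertices of $W$.
\end{lemma}

\noindent{\bf Proof.}
Put $\gamma:=\varepsilon/4$. At most one component of $G$ contains more than half of $W$, and only such a component needs to be split. So we may assume that $W$ is nonempty and lies in one component.

Consider the finite zero-sum game in which one player chooses a routing and the other chooses a block. The payoff is the fraction of pairs whose path meets the block. By Lemma~\ref{lem:routing} and the minimax theorem, there is a distribution on the blocks whose expected payoff is at least $\varepsilon$ against every routing.

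Let $g(u,v)$ be the minimum, over all induced $u$--$v$ paths, of the probability that a random block meets the path. The minimizing paths form a routing, so the average of $g$ is at least $\varepsilon$. Since $g\le1$, at least an $\varepsilon/2$ fraction of the pairs satisfy $g(u,v)\ge\varepsilon/2$.

For such a pair, every induced $u$--$v$ path has a vertex that lies in a random block with probability at least $\delta:=\varepsilon/(2t)$. Take $R$ from Lemma~\ref{lem:net} for this $\delta$. Then $Z(R)$ meets every induced $u$--$v$ path, so no component of $G-Z(R)$ contains both $u$ and $v$. Consequently, a component containing $\beta|W|$ vertices of $W$ satisfies $\beta^2\le1-\varepsilon/2$, and hence $\beta\le1-\gamma$.
\qed

\medskip

With $c$ and $\gamma$ as in Lemma~\ref{lem:separator}, define the constants
\[
\kappa:=\lceil(1+c+f(c))/\gamma\rceil,\qquad \kappa^*:=\kappa+c+1.
\]
Call $C\subseteq V$ \emph{guarded} if $N(C)\subseteq Z(R)$ for some $R$ with $|R|\le\kappa$. In particular, $V$ is guarded. The next lemma allows us to split guarded sets repeatedly without increasing $\kappa$.

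\begin{lemma}\label{lem:step}
For every nonempty guarded set $C$ there is a set $R^*$ with $|R^*|\le\kappa^*$ such that
\begin{itemize}
\item[$(i)$] $N(C)\subseteq Z(R^*)$ and $C\cap Z(R^*)\ne\emptyset$;
\item[$(ii)$] every component of $G[C\setminus Z(R^*)]$ is guarded.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.}
Let $N(C)\subseteq Z(R)$ with $|R|\le\kappa$. Let $R'$ be given by Lemma~\ref{lem:separator} for $W=R$. Choose any $v\in C$ and put $R^*:=R\cup R'\cup\{v\}$. Then $(i)$ holds.

Let $C'$ be a component of $G[C\setminus Z(R^*)]$. By $(i)$, $N(C')\subseteq Z(R^*)$. Since $Z(R')\subseteq Z(R^*)$, the set $C'$ lies in a component $D$ of $G-Z(R')$. Put
\[
R'':=(R^*\cap D)\cup R'\cup(Z(R')\cap X).
\]
The choice of $R'$ and Observation~\ref{obs:zone} give
\[
|R''|\le(1-\gamma)\kappa+1+c+f(c)\le\kappa.
\]

It remains to show that every $w\in N(C')$ lies in $Z(R'')$. We have $w\in D\cup Z(R')$. If $w\in Z(R')$ or $w\in R^*\cap D$, we are done. Otherwise $w\in D\setminus R^*$, and since $w\in Z(R^*)$, it has $s$ neighbors in $R^*\cap X$. Each of them lies in $D$ or in $Z(R')$, and therefore in $R''\cap X$. So $w\in Z(R'')$.
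\qed

\section{The case $\rho\ge4$}\label{sec:hard}

In this section $\C_1,\ldots,\C_k$ are additive hereditary classes with $\rho\ge4$, and $s$ is such that $K_{s,s}$ belongs to none of them. The classes need not be sparse.

If all classes are $\Oh$, then $k\ge4$. Huang \cite{Hua} proved that $4$-\textsc{Coloring} is NP-complete for $P_7$-free graphs, and adding universal vertices extends this to all $k\ge4$. Otherwise we can number the classes so that $\C_1\ne\Oh$ and one of the following holds.

\medskip
\noindent{\bf Case 1.} $\C_2\ne\Oh$. We put $\Lambda:=\{2\}$.

\noindent{\bf Case 2.} $k\ge3$ and $\C_2=\C_3=\Oh$. We put $\Lambda:=\{2,3\}$.
\medskip

We treat both cases together by a reduction from $3$-SAT.

\subsection{The construction}

If $\C_i\ne\Oh$, let $F_i$ be a minimal induced subgraph of $K_{s,s}$ that is not in $\C_i$. As $\C_i$ contains $K_2$ and all edgeless graphs, $F_i$ is a complete bipartite graph with two nonempty sides, one of which has at least two vertices. We use three gadgets, each consisting of \emph{terminals} and \emph{inner} vertices.
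\begin{itemize}
\item A \emph{clause gadget} is a copy of $F_1$ with three terminals, two in one side and one in the other.
\item A \emph{$1$-link} is a copy of $F_1$ with two terminals in the same side.
\item A \emph{$2$-link} is, in Case 1, a copy of $F_2$ with two terminals in the same side. In Case 2 it is a $P_4$ whose ends are the terminals.
\end{itemize}

Let $\C_i^*$ be the class of $P_{10}$-free members of $\C_i$. For every $j$ with $\C_i^*\not\subseteq\C_j^*$, choose a graph in $\C_i^*\setminus\C_j^*$. Let $D_i$ be the disjoint union of these graphs and one isolated vertex. Then $D_i\in\C_i^*$, and
\begin{equation}\label{eq:witness}
D_i\in\C_j\quad\text{implies}\quad\C_i^*\subseteq\C_j^*.
\end{equation}
All these graphs are fixed and independent of the input.

Let $\Phi$ be a formula with $m\ge1$ clauses of three literals each, and put $M:=6ks$. We build a graph $G$ as follows.
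\begin{enumerate}
\item For each variable $x$, take two independent sets $S_x$ and $S_{\bar x}$ of size $3mM$, complete to each other.

\item For each clause $\ell_1\vee\ell_2\vee\ell_3$, take $M$ \emph{units}. A unit has new vertices $y_1,y_2,y_3,w_1,w_2,w_3$ and three \emph{ports} $z_j\in S_{\ell_j}$. No vertex is used as a port twice. The unit has a clause gadget with terminals $y_1,y_2,y_3$. For each $j$, it also has a $2$-link with terminals $y_j,w_j$ and a $1$-link with terminals $w_j,z_j$. All inner vertices are new. The vertices of a unit other than its ports are called \emph{private}.

\item Let $A$ be the set of inner vertices of all clause gadgets and $1$-links. Let $B$ be the set of inner vertices of all $2$-links, and let $U$ be the set of all other vertices so far. Make $A$ complete to $B$. Define $L(v):=\{1,2\}$ for $v\in U$, $L(v):=\{1\}$ for $v\in A$, and $L(v):=\Lambda$ for $v\in B$.

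\item For $1\le i\le k$, add a graph $J_i$ consisting of $ks$ disjoint copies of $D_i$. Make $J_1,\ldots,J_k$ pairwise complete. Make $v\in U\cup A\cup B$ complete to $J_i$ whenever $i\notin L(v)$.
\end{enumerate}
The construction takes polynomial time, and every gadget is an induced subgraph of $G$.

\subsection{Induced paths and colorings of $G$}

\begin{lemma}\label{lem:P10}
$G$ is $P_{10}$-free.
\end{lemma}

\noindent{\bf Proof.}
Suppose that $P$ is an induced $P_{10}$. Each $J_i$ is $P_{10}$-free and is a module of $G$, that is, its vertices have the same neighbors outside $J_i$. Since $P_{10}$ has only trivial modules, $P$ has at most one vertex in each $J_i$. So we may replace each $J_i$ by a single vertex $q_i$.

If $i\notin\{1\}\cup\Lambda$, then $q_i$ is universal and is not on $P$. In Case 2, all non-neighbors of $q_3$ lie in $B$, and the components of $G[B]$ have two vertices. So an induced path through $q_3$ has at most $2+3+2$ vertices. It follows that $P$ lies in $U\cup A^+\cup B^+$, where $A^+:=A\cup\{q_1\}$ and $B^+:=B\cup\{q_2\}$.

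Suppose first that $P$ meets both $A^+$ and $B^+$. These sets are complete to each other, so the vertices of $P$ in $A^+\cup B^+$ form a subpath with at most three vertices. The rest of $P$ consists of at most two induced paths in $G[U]$. Each component of $G[U]$ is a complete bipartite graph or a single vertex. Hence $P$ has at most $3+3+3$ vertices, a contradiction.

So $P$ lies in $G[U\cup A^+]$ or in $G[U\cup B^+]$. The vertex $q_1$ is isolated in the first graph, and $q_2$ is isolated in the second. Every other component of these graphs consists of a complete bipartite \emph{core} and some links, each attached to the core at one terminal. The core is a clause gadget, a graph $G[S_x\cup S_{\bar x}]$, or the three-vertex path on the vertices $y_j$ of a unit.

An induced path inside a link has at most four vertices. So $P$ meets the core, necessarily in a subpath with at most three vertices, and has at most three further vertices at each end. Again $P$ has at most nine vertices.
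\qed

\begin{lemma}\label{lem:yes}
If $\Phi$ is satisfiable, then $G$ has a $(\C_1,\ldots,\C_k)$-coloring.
\end{lemma}

\noindent{\bf Proof.}
Fix a satisfying assignment. Give $J_i$ color $i$ and give $A$ color $1$. Give $S_\ell$ color $2$ if $\ell$ is true and color $1$ otherwise. In each unit choose one $j$ for which $\ell_j$ is true, and give $y_j$ color $2$ and $w_j$ color $1$. For $h\ne j$, give $y_h$ color $1$ and $w_h$ color $2$.

Every $2$-link now has one terminal of each of the colors $1$ and $2$. In Case 1, give $B$ color $2$. In Case 2, in each $2$-link give color $3$ to the neighbor of the terminal of color $2$, and give color $2$ to the other inner vertex.

Every $v\in U\cup A\cup B$ has a color from $L(v)$. Thus each monochromatic edge lies in some $J_i$ or in a gadget, and $J_i\in\C_i$.

The monochromatic edges in clause gadgets and $1$-links have color $1$. These gadgets are pairwise disjoint, and each has a terminal of color $2$. In Case 2, the $2$-links have no monochromatic edges. In Case 1, their monochromatic edges have color $2$; the $2$-links are pairwise disjoint, and each has a terminal of color $1$.

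Therefore every component of color $i$ is a single vertex, a component of $J_i$, or a proper induced subgraph of $F_i$. All of these belong to $\C_i$, and $\C_i$ is additive.
\qed

\begin{lemma}\label{lem:no}
If $G$ has a $(\C_1,\ldots,\C_k)$-coloring, then $\Phi$ is satisfiable.
\end{lemma}

\noindent{\bf Proof.}
No color class contains an induced $K_{s,s}$. We first show that the sets $L(v)$ are respected with few exceptions.

\begin{claim}\label{cl:lists}
The colors can be renamed so that we still have a $(\C_1,\ldots,\C_k)$-coloring and the following holds for every $i$. Every independent set of vertices $v\in U\cup A\cup B$ that have color $i$ and satisfy $i\notin L(v)$ has fewer than $s$ elements.
\end{claim}

\noindent\emph{Proof.}
Call a color \emph{frequent} in $J_i$ if it appears in at least $s$ of the copies of $D_i$. Each $J_i$ has a frequent color. No color is frequent in two of the $J_i$, since this would give a monochromatic induced $K_{s,s}$. So each $J_i$ has exactly one frequent color $\pi(i)$, and $\pi$ is a permutation.

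The other colors appear in at most $(k-1)(s-1)<ks$ copies of $D_i$. Hence some copy has only color $\pi(i)$, and (\ref{eq:witness}) gives $\C_i^*\subseteq\C_{\pi(i)}^*$. Following the cycles of $\pi$, we get $\C_i^*=\C_{\pi(i)}^*$ for all $i$. Since $G$ is $P_{10}$-free, we may rename color $\pi(i)$ as $i$.

Now $J_i$ contains $s$ pairwise nonadjacent vertices of color $i$, and they are adjacent to every $v$ with $i\notin L(v)$. The claim follows.
\hfill$\diamond$

\medskip

Each $S_\ell$ has at least $ks$ vertices, so some color appears on it at least $s$ times. By Claim~\ref{cl:lists}, such a color is $1$ or $2$. No color appears at least $s$ times on both $S_x$ and $S_{\bar x}$. Therefore each $S_\ell$ has exactly one such color, its \emph{main color}, and $S_x$ and $S_{\bar x}$ have different main colors. Declare $\ell$ true if the main color of $S_\ell$ is $2$. This is a truth assignment.

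Fix a clause $\ell_1\vee\ell_2\vee\ell_3$. Call one of its units \emph{spoiled} if some port $z_j$ does not have the main color of $S_{\ell_j}$, or if some private vertex $v$ has a color outside $L(v)$. At most $3(k-1)(s-1)$ units are spoiled by their ports.

Private vertices of different units are nonadjacent if they lie in the same one of the sets $U,A,B$. Applying Claim~\ref{cl:lists} to each color and each of these three sets, we see that at most $3k(s-1)$ units are spoiled by private vertices. As $M=6ks$, some unit is not spoiled.

In this unit the inner vertices of the clause gadget have color $1$. Since $F_1\notin\C_1$, some $y_j$ has color $2$. If $w_j$ also had color $2$, then in Case 1 the $2$-link between them would be a copy of $F_2$ of color $2$. In Case 2, its two adjacent inner vertices would both have color $3$. Both are impossible, so $w_j$ has color $1$.

The $1$-link between $w_j$ and $z_j$ cannot be entirely of color $1$. Hence $z_j$ has color $2$, and $\ell_j$ is true.
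\qed

\medskip

Lemmas~\ref{lem:P10}--\ref{lem:no} prove:

\begin{theorem}\label{thm:hard}
Let $\C_1,\ldots,\C_k$ be additive hereditary classes, none of which contains all complete bipartite graphs. If $\rho\ge4$, then $\Col(\C_1,\ldots,\C_k)$ is NP-hard for $P_{10}$-free graphs.
\end{theorem}

\section{A polynomial-time algorithm for the case $k=2$, $\rho\le3$}\label{sec:alg}

Here one of the two classes is $\Oh$, so we are looking for a vertex cover that induces a member of the other class. We solve a more general weighted problem.

Fix $t$ and a sparse MSO sentence $\varphi$. Choose $s\ge3$ such that no graph satisfying $\varphi$ has a $K_{s,s}$ subgraph. Take $\kappa^*$ from Section~\ref{sec:structure}, put $b:=f(\kappa^*)$, and use the types of Lemma~\ref{lem:types} for $\varphi$ and $b$. The finitely many rules for combining types are built into the algorithm.

Let $G=(V,E)$ be a nonempty $P_t$-free graph with weights $\omega:V\to\mathbb Z$, and fix a linear order of $V$. We do not know the cover we are looking for, so we list all sets that could be its zones:
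\[
\mathcal Z:=\{R\cup N^s(R_0):R_0\subseteq R\subseteq V,\ |R|\le\kappa^*\}.
\]
Let $\mathcal D$ consist of $V$ and the vertex sets of all components of the graphs $G-Z$ with $Z\in\mathcal Z$.

A \emph{state} is a pair $(C,K)$ with $C\in\mathcal D$, $K\subseteq N(C)$ and $|K|\le b$. A \emph{solution} of the state is a set $Y\subseteq C$ such that every edge with an end in $C$ has an end in $K\cup Y$. Let $H(K,Y)$ be the graph $G[K\cup Y]$ without the edges inside $K$. Its sources are the vertices of $K$. Sources are always labeled $1,2,\ldots$ according to the order of $V$. The \emph{type} of $Y$ is the type of $H(K,Y)$.

For every state we compute a table $\Tab(C,K)$ containing at most one solution of each type. Each set is stored together with its type.

\medskip
\noindent{\bf Procedure Table-$(C,K)$}

\smallskip
\noindent{\bf Given:} A state $(C,K)$ and the tables of all states $(C',K')$ with $|C'|<|C|$.

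\noindent{\bf Task:} Compute $\Tab(C,K)$.

\begin{enumerate}
\item For every $Z\in\mathcal Z$ with $N(C)\subseteq Z$ and $Z\cap C\ne\emptyset$, and every $T\subseteq Z\cap C$ with $|K\cup T|\le b$, do the following.
\begin{enumerate}
\item Check that every edge with one end in $Z\cap C$ and the other in $(Z\cap C)\cup N(C)$ has an end in $K\cup T$. If not, discard $(Z,T)$.
\item Let $C_1,\ldots,C_h$ be the components of $G[C\setminus Z]$, and put $K_j:=(K\cup T)\cap N(C_j)$.
\item Put $\mathcal F_0:=\{T\}$. For $j=1,\ldots,h$, form all sets $Y\cup Y'$ with $Y\in\mathcal F_{j-1}$ and $Y'\in\Tab(C_j,K_j)$. Group them by the type of $H(K,Y\cup Y')$, taken with source set $K\cup T$. Let $\mathcal F_j$ contain one lightest set from each group.
\item Declare the members of $\mathcal F_h$ to be \emph{candidates}.
\end{enumerate}
\item Let $\Tab(C,K)$ contain one lightest candidate of each type that occurs.
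\end{enumerate}

Since $N(C)\subseteq Z$, each $C_j$ is a component of $G-Z$. Also $|C_j|<|C|$. So $(C_j,K_j)$ is a state whose table is available.

\begin{lemma}\label{lem:table}
Suppose that the tables are computed in order of increasing $|C|$. Then:
\begin{itemize}
\item[$(i)$] Every member of $\Tab(C,K)$ is a solution of $(C,K)$, and all types needed by the procedure can be obtained from the stored types.
\item[$(ii)$] Let $X$ be an $s$-sparse cover, let $C\in\mathcal D$ be guarded with respect to $X$, and let $K=X\cap N(C)$. Then $(C,K)$ is a state, and its table contains a set with the same type as $X\cap C$ and weight at most $\omega(X\cap C)$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.}
We use induction on $|C|$.

$(i)$: A candidate has the form $Y=T\cup Y_1\cup\dots\cup Y_h$, where $Y_j$ is a solution of $(C_j,K_j)$. An edge with an end in some $C_j$ has an end in $K_j\cup Y_j$. Every other edge with an end in $C$ was checked in Step 1(a). So $Y$ is a solution.

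All neighbors of $Y_j$ in $(K\cup Y)\setminus Y_j$ lie in $K_j$. Hence $H(K,Y)$ can be built as follows. Start with $H(K,T)$, which has at most $b$ vertices, and make all its vertices sources. Glue on $H(K_1,Y_1),\ldots,H(K_h,Y_h)$ in turn, after renaming their labels. Finally remove the labels of $T$ and rename those of $K$. The intermediate graphs are those of Step 1(c), and Lemma~\ref{lem:types} gives all their types.

$(ii)$: Take $R^*$ from Lemma~\ref{lem:step}, and put $Z:=Z(R^*)$ and $T:=X\cap Z\cap C$. Then $Z\in\mathcal Z$. Since $K\cup T\subseteq X\cap Z$, Observation~\ref{obs:zone} gives $|K\cup T|\le b$. So $(C,K)$ is a state, and the pair $(Z,T)$ is considered in Step 1. It passes Step 1(a) because $X$ is a vertex cover.

Each $C_j$ is guarded by Lemma~\ref{lem:step}. Moreover $K_j=X\cap N(C_j)$, since $N(C_j)\subseteq(Z\cap C)\cup N(C)$. By induction, $\Tab(C_j,K_j)$ contains a set with the same type as $X\cap C_j$ and no greater weight.

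Lemma~\ref{lem:types} and induction on $j$ now show that $\mathcal F_j$ contains a set with no greater weight than $T\cup(X\cap(C_1\cup\dots\cup C_j))$ and with the same type, taken with sources $K\cup T$. For $j=h$ the latter set is $X\cap C$. Removing the labels of $T$ preserves equality of types, which proves $(ii)$.
\qed

\medskip
\noindent{\bf Algorithm Sparse-Cover}

\smallskip
\noindent{\bf Given:} A $P_t$-free graph $G=(V,E)$ with vertex weights $\omega$.

\noindent{\bf Task:} Find a vertex cover $X$ of minimum weight such that $G[X]$ satisfies $\varphi$, or report that there is none.

\begin{enumerate}
\item[(a)] List $\mathcal Z$, $\mathcal D$ and all states.
\item[(b)] Run Procedure Table-$(C,K)$ for all states in order of increasing $|C|$.
\item[(c)] Return a lightest member of $\Tab(V,\emptyset)$ whose type satisfies $\varphi$. If there is no such member, report that no cover exists.
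\end{enumerate}

\begin{theorem}\label{thm:alg}
For every fixed $t$ and every fixed sparse MSO sentence $\varphi$, Algorithm Sparse-Cover solves its task in polynomial time.
\end{theorem}

\noindent{\bf Proof.}
The solutions $Y$ of $(V,\emptyset)$ are the vertex covers of $G$, and $H(\emptyset,Y)=G[Y]$. By Lemma~\ref{lem:table}$(i)$, any returned set is therefore feasible.

Conversely, an optimal feasible set $X$ is an $s$-sparse cover, and $V$ is guarded with respect to it. By Lemma~\ref{lem:table}$(ii)$, $\Tab(V,\emptyset)$ contains a set of the same type and no greater weight. So the algorithm returns an optimal set.

There are $O(n^{\kappa^*})$ sets in $\mathcal Z$ and $O(n^{\kappa^*+b+1})$ states. For each state the procedure tries $O(n^{\kappa^*+b})$ pairs $(Z,T)$. All tables and all families $\mathcal F_j$ have constant size, so each pair takes polynomial time.
\qed

\medskip

The degree of the polynomial depends on $t$ and $s$, and we have not tried to make it small. We can now state the classification.

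\begin{theorem}\label{thm:main}
Let $k\ge2$, and let $\C_1,\ldots,\C_k$ be sparse additive hereditary classes. Exactly one of the following cases applies to $\Col(\C_1,\ldots,\C_k)$.
\begin{itemize}
\item[$(i)$] $\rho\ge4$. The problem is NP-complete on $P_t$-free graphs for every $t\ge10$.
\item[$(ii)$] $\rho\le3$ and $k=2$. The problem is solvable in polynomial time on $P_t$-free graphs for every fixed $t$.
\item[$(iii)$] $\rho=k=3$. The problem is $3$-\textsc{Coloring}, which is solvable in quasi-polynomial time on $P_t$-free graphs for every fixed $t$.
\end{itemize}
\end{theorem}

\noindent{\bf Proof.}
By Lemma~\ref{lem:finite}, a proposed coloring of a $P_t$-free graph can be checked in polynomial time. Together with Theorem~\ref{thm:hard}, this gives $(i)$.

In $(ii)$ we may assume that $\C_1=\Oh$. A coloring is then given by a vertex cover $X$ with $G[X]\in\C_2$. Apply Theorem~\ref{thm:alg} to the sentence that Lemma~\ref{lem:finite} provides for $\C_2$.

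In $(iii)$ all three classes are $\Oh$, and the algorithm is due to Pilipczuk, Pilipczuk and Rz\k{a}\.zewski \cite{PPR}.
\qed

\end{document}
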